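# The $L^p$ de Rham theorem for the reductive Borel–Serre compactification, one circle at a time

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short, elementary proof of the following theorem of Zucker [Z2, Theorem 1 and (3.1.10)].

**Theorem 1.** *Let $M=\Gamma\backslash X$ be an arithmetic quotient of a symmetric space of non-compact type, with an invariant metric, and let $M^{RBS}$ be its reductive Borel–Serre compactification. For $p_0<p<\infty$, the sheaves of $L^p$ forms on $M^{RBS}$ are a fine resolution of the constant sheaf. Hence there is a canonical isomorphism*
$$H^\bullet_{(p)}(M)\simeq H^\bullet(M^{RBS}).$$

The number $p_0$ is the largest coefficient of a simple root in the sum of the positive $\mathbb Q$-roots, counted with multiplicity. (If $M$ is compact, put $p_0=1$.) This is the range of exponents obtained in [Z2, (3.1.9)].

The content of the theorem is a Poincaré lemma at the boundary, where $M$ looks like a box times a shrinking nilmanifold. Zucker proves it in several stages. He first passes to the forms invariant under a unipotent radical. This is an $L^p$ version of Nomizu's theorem [No], for which he appeals to the $L^2$ argument of [Z1, §4]. He then uses Kostant's representatives to pass to Lie algebra cohomology, splits that into weight spaces, and treats each weight by a Künneth formula for weighted $L^p$-cohomology. Nair's related calculation of weighted $L^2$-cohomology [Na] also goes through invariant forms and weight spaces, and Saper's [S] builds on [Z1].

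We replace all of these stages by one induction on dimension. The nilmanifold contains a central circle, which acts by isometries. After averaging over it, a closed form $\omega$ descends to the quotient unless its contraction $\iota_Y\omega$ with the generator is non-zero. Since the circle is exponentially short, $\iota_Y\omega$ can be integrated from infinity, and this removes the obstruction. We discard the circle and repeat until only a box is left. The induction closes because we keep the same weight in the measure at every step, instead of using the Riemannian volume of the quotient. No Lie algebra cohomology or Künneth formula is needed, and the cohomology of the nilmanifold is never computed.

Only this arrangement is new. The sheaf-theoretic framework and the partitions of unity are Zucker's [Z1], and the form of the metric is Borel's [B, §4]. Towers of torus bundles are classical in connection with Nomizu's theorem, and Zucker reaches the invariant forms by averaging over successive circles. Our correction term is the one that proves exactness of the Gysin sequence. Integration along a contracting flow is Pansu's method ([P, Proposition 10]; see also [BR, §1]), which Yeganefar [Y] applied to ends of negatively curved manifolds.

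In §1 we describe the neighborhoods of a point of $M^{RBS}$. The Poincaré lemma is proved in §2, with the main step in (2.3). In §3 we deduce Theorem 1 and check that the bound $p_0$ is sharp for its first assertion.

## 1. Neighborhoods in the reductive Borel–Serre compactification

This section is standard. We quote the construction of the compactifications and derive what we need from it.

**(1.0)** *Conventions.* Let $G$ be a semi-simple group over $\mathbb Q$, let $X$ be its symmetric space, and let $\Gamma\subset G(\mathbb Q)$ be arithmetic. Except in the last paragraph of (3.1), $G$ is connected and $\Gamma$ is neat. An algebraic group and its real points are denoted by the same letter. Coefficients are complex.

**(1.1)** *Horospherical coordinates.* Let $P$ be a parabolic $\mathbb Q$-subgroup, possibly $G$ itself, with unipotent radical $U=U_P$. A basepoint of $X$ determines a Levi subgroup of $P$, a split component $A_P$ in its center, and a decomposition $X\simeq U\times A_P\times X_P$. The group $UA_P$ acts by
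$$u'a'\cdot(u,a,v)=(u'a'ua'^{-1},\,a'a,\,v).\tag{1.1.1}$$
The Levi subgroups of $P$ are conjugate under $U$. So, given $P$, we may choose the basepoint so that the Levi subgroup is defined over $\mathbb Q$.

The logarithms $t_1,\dots,t_r$ of the simple roots that are non-trivial on $A_P$ identify $A_P$ with $\mathbb R^r$. Put $\Lambda=\Gamma\cap U$ and $N=\Lambda\backslash U$, a compact manifold. The weight spaces of $A_P$ in the Lie algebra $\mathfrak u$ are rational, and every element of $U(\mathbb Q)$ has a power in $\Lambda$. Hence $\mathfrak u$ has a basis $Y_1,\dots,Y_n$ of weight vectors, with weights $\alpha_1,\dots,\alpha_n$, satisfying:

**(1.1.2) Conditions.**

i) $\exp Y_j\in\Lambda$.

ii) Each $\alpha_j$ is a non-zero linear form in $t$ with non-negative integer coefficients.

iii) $[Y_j,Y_k]$ is a linear combination of the $Y_l$ with $\alpha_l=\alpha_j+\alpha_k$.

The positive roots that do not occur in $\mathfrak u$ are trivial on $A_P$. Therefore
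$$\alpha_1+\dots+\alpha_n=c_1t_1+\dots+c_rt_r,\qquad 0<c_i\le p_0.\tag{1.1.3}$$
We regard the $Y_j$ as left-invariant vector fields and write $\theta_j$ for the dual 1-forms. Both descend to $N$.

**(1.2)** *The metric.* Let $V\simeq(0,1)^m$ be a cube in $X_P$ that is relatively compact in a chart with coordinates $v_1,\dots,v_m$. On $U\times A_P\times V$, the invariant metric is bounded above and below by constant multiples of
$$\sum_i dt_i^2+\sum_k dv_k^2+\sum_j e^{-2\alpha_j(t)}\theta_j^2.\tag{1.2.1}$$
Indeed, both metrics are invariant under the action (1.1.1), and every orbit meets the compact set $\{1\}\times\{1\}\times\overline V$.

**(1.3)** *The compactifications.* We use the following facts from [BS, §§5, 7, 9] and [Z1, §4].

The Borel–Serre space $\overline X$ is the disjoint union of faces $e(Q)=U_Q\times X_Q$, one for each parabolic $\mathbb Q$-subgroup $Q$. The faces with $Q\supseteq P$ make up an open subset
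$$X(P)=U\times(-\infty,\infty]^r\times X_P,$$
in which $e(P)$ is given by $t=(\infty,\dots,\infty)$. For such $Q$, the group $U_Q\subseteq U$ acts on $e(Q)\subset X(P)$ by left translation of the first factor.

The group $\Gamma$ acts freely and properly on $\overline X$, with compact Hausdorff quotient $M^{BS}$. The space $M^{RBS}$ is compact and Hausdorff. It is defined by a quotient map $q:M^{BS}\to M^{RBS}$ whose fibers are the images of the $U_Q$-orbits in the faces $e(Q)$. Each such image is a copy of $(\Gamma\cap U_Q)\backslash U_Q$.

**(1.3.1) Lemma.** *Let $y\in M^{RBS}$ be the image of $v_0\in X_P$. Then $y$ has a fundamental system of open neighborhoods $O$ with*
$$q^{-1}(O)=N\times(T,\infty]^r\times V,\qquad O\cap M=N\times(T,\infty)^r\times V,$$
*where $T$ is large and $V$ is a small cube about $v_0$.*

*Proof.* The local homeomorphism $\Lambda\backslash X(P)\to M^{BS}$ maps the compact set $N\times\{(\infty,\dots,\infty)\}\times\{v_0\}$ bijectively onto $q^{-1}(y)$. It is therefore injective on a neighborhood of that set. So, by compactness of $N$, the sets $N\times(T,\infty]^r\times V$ give a fundamental system of open neighborhoods of $q^{-1}(y)$. They are unions of fibers of $q$, because $U_Q\subseteq U$ for $Q\supseteq P$. Take their images under $q$. $\square$

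Translating $t$ to infinity deforms $O$ onto $V$. Thus $M^{RBS}$ is locally contractible, and its singular and sheaf cohomology agree.

**(1.3.2) Lemma.** *Every open covering of $M^{RBS}$ has a finite subordinate partition of unity whose members are smooth on $M$ with bounded differential.*

*Proof.* Given $y$, choose $O$ as above inside a member of the covering. Let $g\ge0$ be smooth and compactly supported in $V$, with $g(v_0)>0$. Let $h\ge0$ be smooth, equal to $0$ below $T+1$ and to $1$ above $T+2$.

The function $f=g(v)\prod_i h(t_i)$ descends to a continuous function of compact support in $O$, which we extend by zero. It is positive at $y$, and $|df|$ is bounded by (1.2.1). By compactness, finitely many such functions have a sum bounded away from zero. Divide each of them by that sum. $\square$

## 2. A Poincaré lemma for $L^p$ forms

Throughout this section, $1\le p<\infty$.

**(2.1)** *Preliminaries.* Let $W$ be a Riemannian manifold with a smooth positive measure $\mu$, which is the Riemannian volume unless another is specified. Write $\|\omega\|$ for the norm of $|\omega|$ in $L^p(\mu)$.

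Let $L^\bullet_{(p)}(W)$ be the complex of measurable forms $\omega$ such that $\omega$ and $d\omega$ are $L^p$, with $d$ taken in the sense of distributions. Let $A^\bullet_{(p)}(W)$ be its subcomplex of smooth forms. As in [Z2], $H^\bullet_{(p)}(W)$ is the cohomology of $A^\bullet_{(p)}(W)$. We work with the larger complex and return to smooth forms in (2.5). Neither complex changes if the metric or the measure is altered within bounded factors.

Suppose that the flow $\phi_s$ of a smooth vector field $\xi$ exists for all $s\ge0$. For a closed, locally integrable form $\omega$, we have
$$\phi_b^*\omega-\omega=d\int_0^b\phi_s^*\iota_\xi\omega\,ds.\tag{2.1.1}$$
This is the integral of Cartan's formula $\mathcal L_\xi=d\iota_\xi+\iota_\xi d$, which holds for currents by duality.

**(2.2)** *Models.* The induction runs over the following class of spaces.

**(2.2.1) Definition.** A *model* is a manifold
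$$W=N\times(0,\infty)^r\times(0,1)^m.$$
Here $N=\Lambda\backslash U$ is the quotient of a simply connected nilpotent Lie group by a discrete cocompact subgroup. We are given a basis $Y_1,\dots,Y_n$ of $\mathfrak u$ and linear forms $\alpha_1,\dots,\alpha_n$ satisfying (1.1.2). The metric is (1.2.1), and the measure is
$$d\mu=e^{-(c_1t_1+\dots+c_rt_r)}\,du\,dt\,dv,\qquad 0<c_i<p,$$
where $du$ is the invariant probability measure on $N$.

We do *not* require the $c_i$ to be related to the $\alpha_j$ as in (1.1.3).

**(2.2.2) Proposition.** *For every model $W$, the cohomology of $L^\bullet_{(p)}(W)$ consists of the constants, in degree zero.*

*Proof.* In degree zero this holds because $W$ is connected and $\mu$ is finite. For positive degrees we use induction on $\dim W$, the case of a point being trivial.

Let $\omega$ be a closed $L^p$ form of positive degree. In (2.3) for $n>0$, and in (2.4) for $n=0$, we construct a submersion $\pi:W\to W'$ onto a model of dimension one less, such that $\pi^*$ preserves norms. We also show that
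$$\omega=\pi^*\omega'+d\zeta,\qquad\text{with $\omega'$ and $\zeta$ in } L^p.\tag{2.2.3}$$
It follows that $\omega'$ is closed. By induction, $\omega'=d\zeta'$ with $\zeta'$ in $L^p$. Hence $\omega=d(\pi^*\zeta'+\zeta)$. $\square$

**(2.3)** *Removing a circle.* Suppose $n>0$. Number the basis so that the sum of the coefficients of $\alpha_n$ is maximal, and write $Y,\theta,\alpha$ for $Y_n,\theta_n,\alpha_n$. By (1.1.2), $Y$ is central and its flow $\rho_s$ satisfies $\rho_1=\mathrm{id}$. This flow fixes every $\theta_j$, so it preserves the metric and the measure. We have
$$|Y|=e^{-\alpha}\le1,\qquad|\theta|=e^{\alpha},\qquad|d\theta|\le Ce^{\alpha},\qquad\iota_Yd\theta=0.\tag{2.3.1}$$
The last two statements hold because, by (1.1.2, iii), $d\theta$ is a constant linear combination of forms $\theta_j\wedge\theta_k$ with $\alpha_j+\alpha_k=\alpha$. In particular, $j,k<n$.

Put $Z=\exp\mathbb RY$. The circle $Z/(Z\cap\Lambda)$ acts freely on $W$. Let $\pi:W\to W'$ be the quotient map. Since the circle is compact, the image of $\Lambda$ in $U/Z$ is discrete. So $W'$ is a model for $U/Z$, with the images of $Y_1,\dots,Y_{n-1}$ as basis and with the same $c_i$. The map $\pi^*$ identifies the $L^p$ forms on $W'$ isometrically with the $L^p$ forms on $W$ that are $\rho$-invariant and annihilated by $\iota_Y$. We arrange these two properties in turn.

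Integrating (2.1.1) over $0\le b\le1$ gives
$$\int_0^1\rho_s^*\omega\,ds-\omega=d\int_0^1(1-s)\,\rho_s^*\iota_Y\omega\,ds.$$
Both integrals are $L^p$, since $|Y|\le1$. So we may assume that $\omega$ is $\rho$-invariant. Then $\sigma=\iota_Y\omega$ is invariant, and it is closed by Cartan's formula. By (2.3.1),
$$\|e^\alpha\sigma\|\le\|\omega\|.$$

Choose a coordinate $t_i$ that occurs in $\alpha$; its coefficient is at least $1$. Let $\tau_s$ be translation by $s\ge0$ in $t_i$. It does not increase the metric (1.2.1), so $|\tau_s^*\psi|\le|\psi|\circ\tau_s$ for every form $\psi$. Changing variables in the integral gives
$$\|e^\alpha\tau_s^*\psi\|\le e^{-(1-c_i/p)s}\,\|e^\alpha\psi\|.\tag{2.3.2}$$
Since $p>c_i$, the integral
$$\eta=\int_0^\infty\tau_s^*\,\iota_{\partial/\partial t_i}\sigma\,ds$$
converges in the norm $\psi\mapsto\|e^\alpha\psi\|$, and $\tau_b^*\sigma\to0$ in that norm as $b\to\infty$. So (2.1.1) gives $d\eta=-\sigma$. As $\tau_s$ commutes with the circle action, $\eta$ is $\rho$-invariant and $\iota_Y\eta=0$.

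Now put $\zeta=\theta\wedge\eta$. Then
$$\omega-d\zeta=\omega-\theta\wedge\sigma-d\theta\wedge\eta.\tag{2.3.3}$$
The forms $e^\alpha\sigma$ and $e^\alpha\eta$ are $L^p$. By (2.3.1), so are $\zeta$ and every term on the right of (2.3.3). The right side is $\rho$-invariant, and its contraction with $Y$ is $\sigma-\sigma-0=0$. It is therefore of the form $\pi^*\omega'$, which proves (2.2.3).

**(2.4)** *Removing an interval.* Suppose $n=0$. Here we use the usual Poincaré homotopy with an averaged basepoint (compare [IL]).

Write $W=J\times W'$, where $J$ is $(0,\infty)$ or $(0,1)$, with coordinate $x$, and let $\pi$ be the projection. Up to a bounded factor, $d\mu=e^{-cx}dx\,d\mu'$ with $c>0$; when $J$ is bounded, take $c=1$.

Decompose $\omega=\omega_0(x)+dx\wedge\omega_1(x)$, where $\omega_0(x)$ and $\omega_1(x)$ are forms on $W'$. Choose a smooth function $\chi\ge0$ with compact support in $(0,1)$ and integral $1$, and set
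$$\omega'=\int\chi(y)\,\omega_0(y)\,dy,\qquad\zeta(x)=\int\chi(y)\int_y^x\omega_1(z)\,dz\,dy.$$
If $\omega$ is smooth, then $d\omega=0$ gives $\partial_x\omega_0=d_{W'}\omega_1$, and hence $d\zeta=\omega-\pi^*\omega'$. The same identity follows in general by mollifying $\omega$. Indeed, $\zeta$ and $\omega'$ depend continuously on $\omega$ in $L^1$ of any relatively compact box whose $x$-side contains $\operatorname{supp}\chi$.

The form $\omega'$ is $L^p$ by Hölder's inequality. To estimate $\zeta$, extend $\omega$ by zero outside $J$. In the inner integral we have $z<x+1$. So, pointwise on $W'$,
$$|\zeta(x)|\le\int_{-1}^\infty|\omega(x-s)|\,ds.$$
For the measure $e^{-cx}dx\,d\mu'$, the integrand has norm at most $e^{-cs/p}\|\omega\|$. This is integrable over $s>-1$, so $\zeta$ is $L^p$ by Minkowski's inequality. This proves (2.2.3), and completes the proof of (2.2.2).

**(2.5)** *Smooth forms.* The next fact is well known [GT, Theorem 12.8]. It follows quickly from (2.2.2) for a cube and the approximation argument of Meyers and Serrin [MS].

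**(2.5.1) Lemma.** *For any $W$ as in (2.1), the inclusion $A^\bullet_{(p)}(W)\subset L^\bullet_{(p)}(W)$ induces an isomorphism on cohomology.*

*Proof.* Let $A^\bullet$ be the complex of all smooth forms on $W$, and let $L^\bullet_{\rm loc}$ be the complex of forms that lie locally in $L^\bullet_{(p)}$. Both are the global sections of fine resolutions of $\mathbb C_W$. For the first this is the classical Poincaré lemma, and for the second it is (2.2.2) with $n=r=0$. So $L^\bullet_{\rm loc}/A^\bullet$ is acyclic, and it suffices to show that the injection
$$L^\bullet_{(p)}/A^\bullet_{(p)}\longrightarrow L^\bullet_{\rm loc}/A^\bullet$$
is surjective.

Using a partition of unity, write $\omega\in L^\bullet_{\rm loc}$ as a locally finite sum $\sum_{j\ge1}\omega_j$, with each term compactly supported in a chart. Mollify $\omega_j$ to a smooth form $\widetilde\omega_j$, keeping the supports locally finite, so that
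$$\|\omega_j-\widetilde\omega_j\|+\|d\omega_j-d\widetilde\omega_j\|<2^{-j}.$$
Then $\sum_j\widetilde\omega_j$ is smooth and differs from $\omega$ by an element of $L^\bullet_{(p)}$. $\square$

## 3. The $L^p$-cohomology of an arithmetic quotient

**(3.1)** *Proof of Theorem 1.* Let $\mathcal A^\bullet_{(p)}$ be the complex of sheaves on $M^{RBS}$ associated to the presheaf $O\mapsto A^\bullet_{(p)}(O\cap M)$. Since $M^{RBS}$ is compact, its complex of global sections is $A^\bullet_{(p)}(M)$. Multiplication by the functions of (1.3.2) preserves these sheaves, so they are fine.

Let $p_0<p<\infty$, and let $O$ be one of the neighborhoods in (1.3.1). Translate each $t_i$ by $T$. By (1.2) and (1.1.3), the metric and volume of $O\cap M$ then agree, within bounded factors, with those of a model. By (2.2.2) and (2.5.1), the cohomology of $A^\bullet_{(p)}(O\cap M)$ consists of the constants. Passing to stalks, we see that
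$$0\to\mathbb C_{M^{RBS}}\to\mathcal A^0_{(p)}\to\mathcal A^1_{(p)}\to\cdots\tag{3.1.1}$$
is exact. A fine resolution computes sheaf cohomology, so $H^\bullet(M^{RBS})\simeq H^\bullet_{(p)}(M)$. The isomorphism is induced by the inclusion of the constants and involves no choices.

Finally, let $\Gamma$ be an arbitrary arithmetic group, so that forms on $M$ are $\Gamma$-invariant forms on $X$. Choose a neat normal subgroup $\Gamma_1$ of finite index, contained in the identity component of $G$. Put $M_1=\Gamma_1\backslash X$ and $F=\Gamma/\Gamma_1$. The natural map $\nu:M_1^{RBS}\to M^{RBS}$ is the quotient by the finite group $F$. The functor $\mathcal S\mapsto(\nu_*\mathcal S)^F$ is exact on equivariant sheaves of complex vector spaces, and it carries (3.1.1) for $M_1$ to (3.1.1) for $M$. Averaging partitions of unity over $F$ shows that the resulting resolution is fine. $\square$

**(3.2)** *The range of exponents.* For $G=SL(k)$, the coefficients that define $p_0$ are $i(k-i)$, so $p_0=\lfloor k^2/4\rfloor$. For modular curves the range is thus $1<p<\infty$. The following observation is not needed for Theorem 1.

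**(3.2.1) Proposition.** *If $\Gamma$ is neat and $M$ is non-compact, then (3.1.1) is not exact for any $p$ with $1\le p\le p_0$.*

*Proof.* Take a point on the stratum of a maximal parabolic subgroup with $c_1=p_0$. Here $r=1$, and we may number the weights so that $\alpha_1=t$. The form $\theta_1$ is closed, since $t$ is not a sum of two weights.

If $p<p_0$, then $\theta_1$ is $L^p$. It has period $1$ on the loop $\Lambda\exp(sY_1)$, $0\le s\le1$, so it is not exact on any of the sets $O\cap M$.

If $p=p_0$, the closed form $t^{-1-1/p}\,dt\wedge\theta_1$ is $L^p$. Suppose that it equals $d\eta$ on some $O\cap M$, with $\eta$ smooth and $L^p$. Since $|Y_1|=e^{-t}$ in the metric (1.2.1), the function
$$h(t,v)=\int_N\eta(Y_1)\,du$$
lies in $L^p(dt\,dv)$. Integrating $d\eta(\partial/\partial t,Y_1)$ over $N$ gives $\partial h/\partial t=t^{-1-1/p}$. Thus $h=C(v)-p\,t^{-1/p}$, which is not $L^p$ in $t$ for any $v$. This is a contradiction. $\square$
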